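\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\scal}[2]{\langle #1\mid #2\rangle}
\newcommand{\menge}[2]{\big\{#1~\big|~#2\big\}}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\sffamily Necessary and sufficient step-size conditions for
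the guarantee of superiorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Superiorization inserts summable subgradient steps into a
feasibility-seeking algorithm in order to lower a convex target
function. Its guarantee problem asks when the limit is at least as
good as that of the unperturbed algorithm. We answer this question by
conditions on the step sizes alone. A sequence of step-size schedules
eventually succeeds on every instance whose unperturbed limit is not
already optimal if and only if the largest step tends to zero while
the sum of the steps stays bounded away from zero and infinity. We
also characterize the schedules which succeed on coercive and
polyhedral instances, and those which are asymptotically optimal
there. For the customary steps $(a^k)_{k\in\NN}$, the limit solves a
polyhedral problem exactly once $a$ is close to $1$, and on coercive
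linearly regular problems its error is $O(\sqrt{1-a})$, with an
exponent that cannot be improved independently of the dimension.
\end{abstract}

\section{Introduction}

Superiorization modifies a feasibility-seeking algorithm by summable
perturbations, each of which aims at lowering a target function. It
goes back to \cite{Butn07} and is widely used in tomography and in
radiotherapy planning; see \cite{Cens23,Herm12} and their
bibliographies. The perturbed algorithm still converges to a feasible
point, but the evidence that this point is better than the one
obtained without perturbations is mostly experimental. Our object is
to determine when this can be guaranteed. The following hypotheses
are in force throughout.

\begin{assumption}
\label{h:1}
$C$ is a nonempty closed convex subset of a real Hilbert space $\HH$,
$x_0\in\HH$, $\phi\colon\HH\to\RR$ is convex and bounded on bounded
sets, and $(T_k)_{k\in\NN}$ are nonexpansive operators on $\HH$ which
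fix every point of $C$. There is an integer $p\geq 1$ such that the
operators $W_k=T_{k+p-1}\circ\cdots\circ T_k$ satisfy, on every
bounded set $U\subset\HH$,
\begin{equation}
\label{e:R}
(\forall\delta>0)(\exists\,\theta>0)(\forall k\in\NN)(\forall x\in U)
\quad d_C(x)\geq\delta\;\Rightarrow\;d_C(W_kx)\leq d_C(x)-\theta.
\end{equation}
\end{assumption}

We call such data an \emph{instance}. Condition \eqref{e:R} is a
uniform version of the quasi-shrinking property of \cite{Yama04}. In
Euclidean spaces it holds for the cyclic, simultaneous, and dynamic
string-averaging projection methods (Proposition~\ref{p:proj}).
The \emph{basic algorithm} is $x_{k+1}=T_kx_k$. A \emph{schedule} is a
summable sequence $\beta=(\beta_k)_{k\in\NN}$ in $\left]0,1\right]$,
and a \emph{run} with schedule $\beta$ is a sequence such that
$y_0=x_0$ and
\begin{equation}
\label{e:run}
(\forall k\in\NN)\quad
\left\lfloor
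\begin{array}{l}
s_k\in\partial\phi(y_k)\\
v_k=s_k/\|s_k\|\quad(v_k=0\;\text{if}\;s_k=0)\\
y_{k+1}=T_k(y_k-\beta_kv_k).
\end{array}
\right.
\end{equation}
Since some of the operators $T_k$ may be the identity, several
perturbations may be performed in a row, and \eqref{e:run} contains
the superiorized algorithm of \cite{Bars25,Cens15}. The sequences
$(x_k)_{k\in\NN}$ and $(y_k)_{k\in\NN}$ converge to points $x_\infty$
and $y_\infty$ of $C$. We set
\begin{equation}
\phi_*=\inf\phi(C)\quad\text{and}\quad
V(\beta)=\sup\menge{\phi(y_\infty)}
{(y_k)_{k\in\NN}\;\text{is a run with schedule}\;\beta}.
\end{equation}

The \emph{guarantee problem} (\cite[Problem~2]{Cens21},
\cite[Section~6]{Cens23}) asks under which conditions
$\phi(y_\infty)\leq\phi(x_\infty)$. Censor and Zaslavski
\cite[Theorem~4.1]{Cens15} showed that either $y_\infty$ minimizes
$\phi$ over $C$, or the run is eventually strictly Fej\'er monotone
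with respect to a set of minimizers. They left open the reduction of
the target value, and they asked for conditions which decide
beforehand between the two alternatives. A partial explanation based
on concentration of measure was proposed in \cite{Cens21}, while
failures are exhibited in \cite{Arag23,Bars25}. The closest work is
that of Barshad and Censor \cite{Bars26}. It provides sufficient
conditions which, as its authors point out, cannot in general be
verified during the execution of the algorithm, and it lists the
identification of precise conditions as the central open question.
Methods of the form \eqref{e:run} with vanishing \emph{nonsummable}
steps are known to approach constrained minimizers
\cite{Helo09,Yama04}, but such steps are excluded in superiorization.

Two obstructions dictate the form of an answer. First, for every
schedule there is a linear program in the plane for which
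$\phi(y_\infty)>\phi(x_\infty)>\phi_*$ (Example~\ref{ex:A}). Any
threshold on the steps must therefore depend on the instance.
Second, if $x_\infty$ happens to be optimal, all schedules may be
harmful (Remark~\ref{r:limits}). We thus ask in which way the
schedule must be tuned in order to succeed on any given instance which
leaves room for improvement.

\begin{definition}
\label{d:1}
A sequence of schedules $(\beta^n)_{n\in\NN}$ \emph{has the
guarantee} on a class of instances if, for every instance in this
class such that $\phi(x_\infty)>\phi_*$, we have
$V(\beta^n)\leq\phi(x_\infty)$ for all sufficiently large $n$.
\end{definition}

Our main result (Theorem~\ref{t:main}) asserts that the guarantee
holds on the class of all instances if and only if
\begin{equation}
\label{e:all}
\|\beta^n\|_\infty\to 0\quad\text{and}\quad
0<\inf_{n\in\NN}\|\beta^n\|_1\leq\sup_{n\in\NN}\|\beta^n\|_1<+\infty,
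\end{equation}
and that the improvement is then strict. On a class which contains
the coercive and the polyhedral instances, the upper bound on
$\|\beta^n\|_1$ disappears, and only the steps in the final part of the
schedule have to be small. Section~\ref{s:2} contains the basic
estimates. The characterizations are proved in Section~\ref{s:3}. In
Section~\ref{s:4} we compute explicit thresholds under linear
regularity, which answers the second question of \cite{Cens15} for
polyhedral instances.

\medskip\noindent
{\bfseries Notation.}
We write $d_K$ and $P_K$ for the distance to and the projector onto a
nonempty closed convex set $K$, $B(z;\rho)$ for a closed ball, and
$t^+=\max\{t,0\}$. For a schedule $\beta$ and $\rho>0$, we set
$R_k=R_k(\beta)=\sum_{j\geq k}\beta_j$, $\|\beta\|_1=R_0$,
$\|\beta\|_\infty=\max_k\beta_k$,
\begin{equation}
\omega_\rho(\beta)=\max\menge{\beta_k}{R_k\leq\rho},
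\quad\text{and}\quad\chi(\beta)=\sup_{k\in\NN}\beta_k/R_k.
\end{equation}
Finally, $K_\lambda=\menge{x\in C}{\phi(x)\leq\lambda}$ for
$\lambda\in\RR$.

\section{Descent of superiorized iterations toward feasible sublevel
sets}
\label{s:2}

By nonexpansiveness, every run satisfies
\begin{equation}
\label{e:basic}
\|y_k-x_k\|\leq\sum_{j<k}\beta_j,\quad
\|y_{k+p}-W_ky_k\|\leq\sum_{j=k}^{k+p-1}\beta_j,\quad
d_K(y_{k+1})\leq d_K(y_k)+\beta_k,
\end{equation}
where $K$ is any nonempty closed convex subset of $C$. We first show
that small steps keep a run close to $C$, whatever their sum.

\begin{lemma}
\label{l:feas}
Let $U\subset\HH$ be a set on which $d_C$ is bounded and \eqref{e:R}
holds, and let $\delta>0$. There exist
$\varepsilon\in\left]0,\delta\right]$ and $M\in\NN$ with the following
property: if a run stays in $U$ and $\beta_k\leq\varepsilon$ for every
$k\geq k_0$, then $d_C(y_k)\leq\delta$ for every $k\geq k_0+M$.
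\end{lemma}
\begin{proof}
Let $\theta$ be associated with $\delta/2$ in \eqref{e:R} and set
$\varepsilon=\min\{\delta,\theta\}/(2p)$. Let $k\geq k_0$. Upon
distinguishing the cases $d_C(y_k)\geq\delta/2$ and
$d_C(y_k)<\delta/2$, we derive from \eqref{e:basic} that
\[
d_C(y_{k+p})\leq d_C(W_ky_k)+p\varepsilon\leq
\max\{d_C(y_k)-\theta/2,\delta\}.
\]
It suffices to take $M=p\lceil 2\sup d_C(U)/\theta\rceil$.
\end{proof}

This yields the familiar resilience property \cite{Butn07,Cens13}.
Indeed, a run is bounded by \eqref{e:basic}, hence $d_C(y_k)\to 0$.
Moreover, $\|y_j-P_Cy_k\|\leq d_C(y_k)+R_k$ for $j\geq k$. The run is
therefore a Cauchy sequence, its limit $y_\infty$ lies in $C$, and
\begin{equation}
\label{e:tail}
(\forall k\in\NN)\quad\|y_k-y_\infty\|\leq 2d_C(y_k)+R_k.
\end{equation}
The same arguments with zero steps show that $x_k\to x_\infty\in C$.

The operators $T_k$ may increase $\phi$, but they cannot increase the
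distance to $K_\lambda$. We use this distance as a Lyapunov function,
in conjunction with an error bound. Given $U\subset\HH$,
$\lambda\in\RR$ such that $K_\lambda\neq\varnothing$, $L>0$, and
$\mu\geq 1$, consider the property
\begin{equation}
\label{e:E}
(\forall y\in U)\quad\partial\phi(y)\subset B(0;L)\quad\text{and}\quad
d_{K_\lambda}(y)\leq\mu\bigg(\frac{(\phi(y)-\lambda)^+}{L}+d_C(y)\bigg).
\end{equation}
Since $\phi$ is bounded on bounded sets, so is $\partial\phi$
\cite[Proposition~16.20]{Livre2}. On balls, \eqref{e:E} then follows
from a classical argument of Robinson \cite{Robi75}.

\begin{lemma}
\label{l:slater}
Let $z\in C$, let $U=B(z;D)$, let $L>0$ be such that
$\partial\phi(U)\subset B(0;L)$, and let $\lambda>\phi(z)$. Then
\eqref{e:E} holds for every $\mu\geq 1+DL/(\lambda-\phi(z))$.
\end{lemma}
\begin{proof}
Let $y\in U$ and set $u=P_Cy\in U$. If $\phi(u)>\lambda$, then
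$u+t(z-u)\in K_\lambda$ for $t=(\phi(u)-\lambda)/(\phi(u)-\phi(z))$.
Thus, in all cases,
$d_{K_\lambda}(u)\leq D(\phi(u)-\lambda)^+/(\lambda-\phi(z))$. It
remains to note that $d_{K_\lambda}(y)\leq d_C(y)+d_{K_\lambda}(u)$ and
$\phi(u)\leq\phi(y)+Ld_C(y)$.
\end{proof}

All our positive results rest on the next estimate. It extends to
infeasible iterates the one-step analysis of the normalized
subgradient method for sharp functions \cite{Goff77,Shor85}.

\begin{lemma}
\label{l:desc}
Suppose that a run stays in a closed set $U$ on which \eqref{e:E}
holds. Set $e_k=d_{K_\lambda}(y_k)$ and
$\delta_k=\max\{d_C(y_k),\beta_k\}$. Then
\begin{equation}
\label{e:desc}
(\forall k\in\NN)\quad
e_{k+1}\leq\max\Big\{e_k-\frac{\beta_k}{4\mu},\,3\mu\delta_k\Big\}.
\end{equation}
If, in addition, $R_{k_1}\geq 4\mu e_{k_1}$ and $\delta_k\leq\delta$
for every $k\geq k_1$, then $\phi(y_\infty)\leq\lambda+3\mu L\delta$.
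\end{lemma}
\begin{proof}
If $e_k<2\mu\delta_k$, then $e_{k+1}\leq e_k+\beta_k\leq 3\mu\delta_k$.
Now suppose that $e_k\geq 2\mu\delta_k$. Then \eqref{e:E} gives
$(\phi(y_k)-\lambda)^+\geq Le_k/(2\mu)>0$. Hence, with
$z=P_{K_\lambda}y_k$,
\[
\scal{s_k}{y_k-z}\geq\phi(y_k)-\phi(z)\geq\frac{Le_k}{2\mu}.
\]
Thus $s_k\neq 0$ and $\scal{v_k}{y_k-z}\geq e_k/(2\mu)$. Since $T_kz=z$
and $\beta_k\leq e_k/(2\mu)$, we obtain
\[
e_{k+1}^2\leq\|y_k-\beta_kv_k-z\|^2
\leq e_k^2-\frac{\beta_ke_k}{\mu}+\beta_k^2
\leq e_k^2-\frac{\beta_ke_k}{2\mu}
\leq\Big(e_k-\frac{\beta_k}{4\mu}\Big)^2,
\]
which proves \eqref{e:desc}. Under the additional hypotheses,
induction yields $e_k\leq\max\{R_k/(4\mu),3\mu\delta\}$ for
$k\geq k_1$. Therefore $d_{K_\lambda}(y_\infty)\leq 3\mu\delta$, and we
conclude by the subgradient inequality at $y_\infty\in U$.
\end{proof}

We now describe the main family of instances.

\begin{definition}
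\label{d:proj}
Let $\HH$, $x_0$, and $\phi$ be as in Assumption~\ref{h:1}, let
$C_1,\ldots,C_m$ be closed convex sets with intersection
$C\neq\varnothing$, and set $g=\max_id_{C_i}$. We speak of a
\emph{projection instance} if the following hold for some
$\tau\in\left]0,1\right]$ and some integers $\ell\geq 1$ and $p\geq 1$.
\begin{enumerate}
\item
The sets are boundedly regular: $g(u_n)\to 0$ implies $d_C(u_n)\to 0$
for every bounded sequence $(u_n)_{n\in\NN}$. This is automatic in
finite dimension \cite[Proposition~5.4]{Baus96}.
\item
Each $T_k$ is a convex combination, with weights at least $\tau$, of
compositions of at most $\ell$ operators $\Id+\alpha(P_{C_i}-\Id)$,
where $\alpha\in[\tau,2-\tau]$. The empty composition $\Id$ is allowed.
\item
Every set $C_i$ is used in every $W_k$.
\end{enumerate}
A projection instance is \emph{coercive} if all the sets $K_\lambda$
are bounded. It is \emph{polyhedral} if $\HH$ is finite-dimensional,
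the sets $C_i$ are polyhedra, and $\phi$ is the maximum of finitely
many affine functions.
\end{definition}

\begin{proposition}
\label{p:proj}
A projection instance satisfies Assumption~\ref{h:1}, and there exists
$\kappa\in\left]0,1\right[$ such that
\begin{equation}
\label{e:kappa}
(\forall k\in\NN)(\forall x\in\HH)(\forall z\in C)\quad
\|W_kx-z\|^2\leq\|x-z\|^2-\kappa g(x)^2.
\end{equation}
\end{proposition}
\begin{proof}
The argument is standard \cite{Baus96}. Relaxed projectors are
nonexpansive, and each elementary step
$u\mapsto u'=u+\alpha(P_{C_i}u-u)$ in the computation of $W_kx$
satisfies $\|u'-z\|^2\leq\|u-z\|^2-(\tau/2)\|u'-u\|^2$. Set
$\Gamma=\|x-z\|^2-\|W_kx-z\|^2$. By convexity of $\|\cdot\|^2$, each of
these steps has length at most $\sigma=\sqrt{2\Gamma}/\tau$. Hence it
starts at a point $u$ such that $\|u-x\|\leq p\ell\sigma$ and
$d_{C_i}(u)\leq\sigma/\tau$. Since every set is used,
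$g(x)\leq(p\ell+1/\tau)\sigma$, which gives \eqref{e:kappa}. Taking
$z=P_Cx$ and invoking bounded regularity, we obtain \eqref{e:R}.
\end{proof}

\begin{remark}
Inconsistent constraints are covered as well. Suppose that $\HH$ is
finite-dimensional and that $(T_k)_{k\in\NN}$ ranges over finitely many
averaged operators, each of which occurs in every $W_k$, with common
fixed point set $C\neq\varnothing$. Then the finitely many operators
$W_k$ are averaged and their fixed point set is $C$
\cite[Chapter~4]{Livre2}. Thus $d_C(W_kx)<d_C(x)$ for $x\notin C$, and
\eqref{e:R} follows by compactness. This applies to a fixed composition
or average of projectors onto sets with empty intersection, provided
that it has a fixed point.
\end{remark}

\section{The guarantee for general families of schedules}
\label{s:3}

We establish two sufficient conditions, and then show by three examples
that they account for all the cases in which the guarantee holds.

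\subsection{Superiority under small steps of bounded total length}

The next proof has two stages: a comparison with the limiting
dynamics over a finite horizon, followed by a Fej\'er-type estimate on
the remaining infinite horizon. Such a scheme is used in
\cite[Theorem~3.4]{Bail14} for under-relaxed cycles.

\begin{proposition}
\label{p:short}
Suppose that $\phi(x_\infty)>\phi_*$ and let $0<r\leq r'$. There exist
$\varepsilon>0$ and $\gamma>0$ such that
$V(\beta)\leq\phi(x_\infty)-\gamma/2$ whenever
$\|\beta\|_\infty\leq\varepsilon$ and $r\leq\|\beta\|_1\leq r'$.
\end{proposition}
\begin{proof}
Take $z\in C$ such that $\Delta=\phi(x_\infty)-\phi(z)>0$, and set
$D=\|x_0-z\|+r'$. The ball $U=B(z;D)$ contains $x_\infty$ and all the
runs with $\|\beta\|_1\leq r'$. Let $L$ be as in Lemma~\ref{l:slater}
and set
\[
\mu=1+\frac{2DL}{\Delta},\quad
\gamma=\min\Big\{\frac{\Delta}{2},\frac{Lr}{16\mu^2}\Big\},\quad
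\lambda=\phi(x_\infty)-\gamma,\quad\delta=\frac{\gamma}{6\mu L}.
\]
Since $\lambda-\phi(z)\geq\Delta/2$, \eqref{e:E} holds. In particular,
$d_{K_\lambda}(x_\infty)\leq\mu\gamma/L\leq r/(16\mu)$. Let
$\varepsilon$ and $M$ be provided by Lemma~\ref{l:feas}. After
increasing $M$ and then decreasing $\varepsilon$, we may assume that
$\|x_M-x_\infty\|\leq r/(32\mu)$ and $M\varepsilon\leq r/(32\mu)$.

Consider a run with $\|\beta\|_\infty\leq\varepsilon$ and
$r\leq\|\beta\|_1\leq r'$. Then $\delta_k\leq\delta$ for $k\geq M$ and,
by \eqref{e:basic},
\[
4\mu e_M\leq
4\mu\big(M\varepsilon+\|x_M-x_\infty\|+d_{K_\lambda}(x_\infty)\big)
\leq\frac r2\leq r-M\varepsilon\leq R_M.
\]
Lemma~\ref{l:desc} yields
$\phi(y_\infty)\leq\lambda+3\mu L\delta=\phi(x_\infty)-\gamma/2$.
\end{proof}

\subsection{Asymptotic optimality under stability}

When $\|\beta\|_1$ is large, a run may travel far, and the constants in
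\eqref{e:R} and \eqref{e:E} have to be controlled along the way.

\begin{definition}
An instance is \emph{stable} if there is a closed set $U$ which
contains all the runs, for all schedules, and on which $d_C$ is bounded,
\eqref{e:R} holds, and, for every $\lambda>\phi_*$, \eqref{e:E} holds
with suitable constants $L$ and $\mu$.
\end{definition}

\begin{proposition}
\label{p:stable}
An instance is stable in each of the following cases.
\begin{enumerate}
\item
\label{p:stablei}
Its runs lie in a common ball. This is so when
$\bigcup_{k\in\NN}W_k(\HH)$ is bounded.
\item
\label{p:stableii}
It is coercive. Its runs then lie in a common ball.
\item
\label{p:stableiii}
It is polyhedral. In this case, for $U=\HH$, \eqref{e:E} holds with
suitable constants whenever $K_\lambda\neq\varnothing$, and there exists
$q\in\left[0,1\right[$ such that
\begin{equation}
\label{e:Q}
(\forall k\in\NN)(\forall x\in U)\quad d_C(W_kx)\leq q\,d_C(x).
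\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{p:stablei}: This follows from Lemma~\ref{l:slater} and
\eqref{e:basic}.

\ref{p:stableii}: Fix $z\in C$ and take $\rho>1$ such that
$\phi(u)\geq\phi(z)+2$ for every $u\in C$ with $\|u-z\|\geq\rho-1$. By
bounded regularity and the Lipschitz continuity of $\phi$ on
$B(z;\rho)$, there exists $\gamma\in\left]0,1\right]$ such that every
$u\in\HH$ with $\|u-z\|=\rho$ satisfies $g(u)\geq\gamma$ or
$\phi(u)\geq\phi(z)+1$. Consider a run and suppose that
$r=\|y_k-z\|\geq\rho$. Applying this alternative to
$u=z+\rho(y_k-z)/r$ and using the convexity of $g$ and $\phi$, we get
\[
g(y_k)\geq\gamma r/\rho\quad\text{or}\quad
\phi(y_k)\geq\phi(z)+r/\rho.
\]
Choose $r_0\geq\max\{\rho,\|x_0-z\|\}$ so large that
\[
r_0\sqrt{1-\kappa\gamma^2/\rho^2}+p\leq r_0\quad\text{and}\quad
\phi(z)+r_0/\rho>\sup\phi\big(B(z;1)\big),
\]
and suppose that $r\geq r_0$. In the first case, \eqref{e:basic} and
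\eqref{e:kappa} give $\|y_{k+p}-z\|\leq r$. In the second case,
$\scal{s_k}{y_k-z-v_k}\geq\phi(y_k)-\phi(z+v_k)>0$. Hence
$\scal{v_k}{y_k-z}>1$ and
$\|y_{k+1}-z\|^2\leq r^2-2\beta_k+\beta_k^2\leq r^2$. On the other hand,
if $\|y_k-z\|<r_0$, then $\|y_{k+1}-z\|\leq r_0+1$. Thus, whenever
$y_k\in B(z;r_0+1)$, this ball contains $y_{k+1}$ or $y_{k+p}$. By
\eqref{e:basic}, the run stays in $B(z;r_0+1+p)$.

\ref{p:stableiii}: Hoffman's theorem \cite{Hoff52} states that the
distance to the nonempty solution set of a finite system of linear
inequalities is at most a constant times the largest violation. This
gives \eqref{e:E} on $\HH$, as well as $d_C\leq cg$ for some $c\geq 1$.
In turn, \eqref{e:kappa} yields \eqref{e:Q} on $\HH$ with
$q=\sqrt{1-\kappa/c^2}$, and hence \eqref{e:R}. Since
$d_C(y_{k+p})\leq q\,d_C(y_k)+p$, all the runs stay in
$\menge{x\in\HH}{d_C(x)\leq d_C(x_0)+p+p/(1-q)}$.
\end{proof}

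On stable instances, large steps do no harm as long as they are
followed by a long stretch of small ones. The precise requirement is
\begin{equation}
\label{e:S}
(\forall\rho>0)\quad\lim_{n\to+\infty}\omega_\rho(\beta^n)=0.
\end{equation}
If $\sup_n\|\beta^n\|_1<+\infty$, then \eqref{e:S} reduces to
$\|\beta^n\|_\infty\to 0$.

\begin{proposition}
\label{p:long}
Suppose that the instance is stable, that \eqref{e:S} holds, and that
$\|\beta^n\|_1\to+\infty$. Then $V(\beta^n)\to\phi_*$.
\end{proposition}
\begin{proof}
Let $\lambda>\phi_*$, let $U$, $L$, and $\mu$ be provided by stability,
let $\delta>0$, and let $\varepsilon$ and $M$ be as in
Lemma~\ref{l:feas}. By \eqref{e:desc}, every run satisfies
\[
(\forall k\in\NN)\quad
e_k\leq E=\max\big\{d_{K_\lambda}(x_0),\,3\mu,\,3\mu\sup d_C(U)\big\}.
\]
Set $\rho=4\mu E+M+1$. For $n$ large, $\beta=\beta^n$ satisfies
$\|\beta\|_1>\rho$ and $\omega_\rho(\beta)\leq\varepsilon$. Let $k_0$ be
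the first index such that $R_{k_0}\leq\rho$ and set $k_1=k_0+M$. Then
$\beta_k\leq\varepsilon$ for $k\geq k_0$, hence $\delta_k\leq\delta$ for
$k\geq k_1$. Since no step exceeds $1$, we also have
$R_{k_1}\geq\rho-1-M\geq 4\mu e_{k_1}$. Lemma~\ref{l:desc} gives
$\phi_*\leq V(\beta^n)\leq\lambda+3\mu L\delta$ for $n$ large. We
conclude by letting $\delta\downarrow 0$ and then
$\lambda\downarrow\phi_*$.
\end{proof}

\subsection{Characterization of the guarantee}

In the following examples the basic algorithm is the method of
alternating projections, that is, $T_k=P_{C_2}\circ P_{C_1}$ for every
$k$. The first one shows the effect of a large step which comes too
late.

\begin{example}
\label{ex:A}
Let $\HH=\RR^2$, $\eta\in\left]0,1/4\right]$, $t_0>0$, $x_0=(t_0,0)$,
\[
C_1=\menge{\xi}{\xi_1+\xi_2\geq 0},\quad C_2=\menge{\xi}{\xi_2=0},
\quad\text{and}\quad\phi(\xi)=\eta\xi_1+\sqrt{1-\eta^2}\,\xi_2.
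\]
This instance is polyhedral and coercive, $x_\infty=x_0$, and
$\phi(x_\infty)=\eta t_0>0=\phi_*$. We have
$T_k\xi=(\max\{\xi_1,(\xi_1-\xi_2)/2\},0)$ and
$\sqrt{1-\eta^2}-\eta\geq 2/3$. Hence, by induction, $y_k=(t_k,0)$,
where
\begin{equation}
\label{e:A0}
t_{k+1}=\max\bigg\{t_k-\eta\beta_k,\,
\frac{t_k+(\sqrt{1-\eta^2}-\eta)\beta_k}{2}\bigg\}
\geq\max\Big\{t_k-\eta\beta_k,\frac{\beta_k}{3}\Big\}.
\end{equation}
Therefore $V(\beta)=\eta t_\infty$, with
\begin{equation}
\label{e:A}
t_\infty\geq t_0-\eta\|\beta\|_1\quad\text{and}\quad
t_\infty\geq\sup_{k\in\NN}\Big(\frac{\beta_k}{3}-\eta R_k\Big).
\end{equation}
Given $\rho>0$ and $\delta>0$, take $\eta=\min\{1/4,\delta/(6\rho)\}$
and $t_0=\delta/12$. Then every schedule such that
$\omega_\rho(\beta)\geq\delta$ gives $t_\infty\geq\delta/6$, so that
$V(\beta)>\phi(x_\infty)$.
\end{example}

If the total length is too small, the perturbations can be exhausted
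before the basic algorithm has done its work.

\begin{example}
\label{ex:B}
Suppose that $\inf_n\|\beta^n\|_1=0$. We construct a coercive instance
in $\RR^3$ on which the guarantee fails. After extraction, we may
assume that $r_n=\|\beta^n\|_1<2^{-n-3}$ for every $n\geq 1$. Choose
integers $1\leq k_1<k_2<\cdots$ such that $R_{k_n}(\beta^n)\leq r_n/10$,
and set
\begin{gather*}
h(t)=\sum_{j\geq 1}\frac{(-t-2^{-j})^+}{2^{j+1}k_j},\quad
C_1=\menge{\xi}{\xi_3\geq h(\xi_1)},\quad C_2=\menge{\xi}{\xi_3=0},\\
\phi(\xi)=\max\{\xi_2-2\xi_1,\,-\xi_1-\xi_2,\,\xi_1-2\},\quad
x_0=(-1,0,0).
\end{gather*}
The function $h$ is convex, nonincreasing, and vanishes exactly on
$\left[0,+\infty\right[$. Hence
$C=\menge{\xi}{\xi_1\geq 0,\;\xi_3=0}$, and the instance is coercive.
Moreover, $T_k(t,u,0)=(\psi(t),u,0)$, where $\psi(t)=t$ if $t\geq 0$,
and $t\leq\psi(t)\leq\min\{0,t+h(t)\}$ if $t\leq 0$. Thus
$x_k=(t_k,0,0)$ with $t_k\uparrow 0$, and
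$\phi(x_\infty)=0>\phi(1,0,0)$.

Fix $n\geq 1$. On $[-2^{1-n},0]$ we have $h(t)\leq|t|/(2k_n)$; in
particular, $h(t)\leq|t|/2$ on $[-1,0]$. If $j$ is the first index such
that $|t_j|\leq 2^{1-n}$, it follows that $|t_j|\geq 2^{-n}$ and that
\[
(\forall k\leq k_n)\quad|t_k|\geq|t_{j+k_n}|\geq
2^{-n}\Big(1-\frac{1}{2k_n}\Big)^{k_n}\geq 2^{-n-1}>3r_n.
\]
Consider a run with schedule $\beta^n$. For $k\leq k_n$,
\eqref{e:basic} shows that $y_k=(\xi_1,\xi_2,0)$ satisfies
$\xi_1<-2r_n$ and $|\xi_2|\leq r_n$. Only the first affine piece of
$\phi$ is active at such a point, so that $v_k=(-2,1,0)/\sqrt 5$.
Consequently, the coordinates of $y_{k_n}$ satisfy $\xi_1<0$ and
$\xi_2\leq-9r_n/(10\sqrt5)<-2r_n/5$. The remaining iterations increase
each of $\xi_1^+$ and $\xi_2$ by at most $r_n/10$. The second affine
piece of $\phi$ then gives
$\phi(y_\infty)\geq r_n/5>\phi(x_\infty)$.
\end{example}

In the absence of stability, too large a total length is also harmful,
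however small the steps may be.

\begin{example}
\label{ex:C}
Suppose that \eqref{e:S} holds and that $\|\beta^n\|_1\to+\infty$. We
construct an instance in $\RR^4$, with a linear target which attains
its minimum on $C$, on which the guarantee fails. Set $x_0=0$,
$\phi(\xi)=\xi_3-3\xi_2$, and
\begin{gather*}
h(\xi)=\sum_{j\geq 1}c_j(\xi_2-\xi_1/j)^+,\quad
C_1=\menge{\xi}{\xi_4\geq h(\xi)},\\
C_2=\menge{\xi}{\xi_2\leq 1,\;\xi_3\geq 2\xi_2-1,\;\xi_4=0},
\end{gather*}
where $(c_j)_{j\geq 1}$ is a summable sequence of strictly positive
numbers to be determined. On $C=C_1\cap C_2$ we have $\xi_2\leq 0$, and
hence $\phi(\xi)\geq-1-\xi_2\geq-1$, with equality at $(0,0,-1,0)\in C$.
Since $0\in C$, we obtain $\phi(x_\infty)=0>\phi_*=-1$.

Set $c_1=1$ and $n_0=0$, and suppose that $c_1,\ldots,c_i$ and $n_{i-1}$
have been chosen. Let $h_i$ be the $i$th partial sum of $h$ and set
$C_1^i=\menge{\xi}{\xi_4\geq h_i(\xi)}$. Replacing $C_1$ by $C_1^i$
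yields a polyhedral instance. Its optimal value is $-2$ since
$\phi(\xi)\geq-1-\xi_2\geq-2$ on $C_2$ and $(i,1,1,0)$ is feasible.
Furthermore, the points of $C_2$ at which $\phi<-7/4$ satisfy
$\xi_2>3/4$, and thus $\xi_3>1/2$. By
Propositions~\ref{p:stable}\ref{p:stableiii} and~\ref{p:long}, there
exist $n_i>n_{i-1}$ and $k_i\in\NN$ such that
$R_{k_i}(\beta^{n_i})<1/4$ and such that the run of this truncated
instance with schedule $\beta^{n_i}$ satisfies $\xi_3>1/2$ at iteration
$k_i$.

We claim that there exists $\sigma_i>0$ such that the same is true for
the full instance whenever $\sum_{j>i}c_j\leq\sigma_i$. Indeed, let
$\xi\in\RR^4$, $u=P_{C_1^i}\xi$, and $u'=P_{C_1}\xi\in C_1^i$. Adding
$(h-h_i)(u)\leq 2\|u\|\sum_{j>i}c_j$ to the last coordinate of $u$
produces a point of $C_1$. Hence
\[
\|u'-u\|^2\leq\|\xi-u'\|^2-\|\xi-u\|^2\leq
\Big(\|\xi-u\|+2\|u\|\sum_{j>i}c_j\Big)^2-\|\xi-u\|^2.
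\]
Thus $P_{C_1}\to P_{C_1^i}$ pointwise as $\sum_{j>i}c_j\to 0$. Since
$v_k$ is a constant vector and projectors are nonexpansive, the first
$k_i$ iterates converge as well, which proves the claim. We set
$c_{i+1}=\min\{c_i,\sigma_i\}/2$.

This construction ensures that $\sum_{j>i}c_j\leq\sigma_i$ for every
$i$. The sets $C_1$ and $C_2$ are stable under increases of $\xi_3$, so
that their projectors do not decrease this coordinate. For the schedule
$\beta^{n_i}$, the limit $y_\infty\in C$ therefore satisfies $\xi_3>1/4$
and $\xi_2\leq 0$. Altogether, $V(\beta^{n_i})>1/4>\phi(x_\infty)$ for
every $i\geq 1$.
\end{example}

We can now give our answer to the guarantee problem.

\begin{theorem}
\label{t:main}
Let $(\beta^n)_{n\in\NN}$ be a sequence of schedules. Then the following
hold.
\begin{enumerate}
\item
\label{t:i}
It has the guarantee on the class of all instances if and only if
\eqref{e:all} holds.
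\item
\label{t:ii}
It has the guarantee on the class of stable instances if and only if
\eqref{e:S} holds and $\inf_n\|\beta^n\|_1>0$.
\item
\label{t:iii}
We have $V(\beta^n)\to\phi_*$ for every stable instance if and only if
\eqref{e:S} holds and $\|\beta^n\|_1\to+\infty$.
\end{enumerate}
Under the conditions of \ref{t:i} and \ref{t:ii}, the inequality in
Definition~\ref{d:1} is eventually strict. All the conditions remain
necessary if one considers only alternating projections between two
sets in dimension at most $4$ and, in \ref{t:ii} and \ref{t:iii}, only
coercive instances.
\end{theorem}
\begin{proof}
Sufficiency in \ref{t:i}, with strict inequality, follows from
Proposition~\ref{p:short}, and sufficiency in \ref{t:iii} is
Proposition~\ref{p:long}. For \ref{t:ii}, suppose that, on some stable
instance, $V(\beta^n)\geq\phi(x_\infty)>\phi_*$ along a subsequence.
Along a further subsequence, either $\|\beta^n\|_1$ is bounded, in
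which case \eqref{e:all} holds, or $\|\beta^n\|_1\to+\infty$. This
contradicts Proposition~\ref{p:short} or Proposition~\ref{p:long},
respectively.

Conversely, if \eqref{e:S} fails, there exist $\rho>0$ and $\delta>0$
such that $\omega_\rho(\beta^n)\geq\delta$ infinitely often.
Example~\ref{ex:A} thus shows that \eqref{e:S} is necessary in all three
statements. Example~\ref{ex:B} shows that $\inf_n\|\beta^n\|_1>0$ is
necessary in \ref{t:i} and \ref{t:ii}. In \ref{t:i},
Example~\ref{ex:C}, applied to a subsequence, forces
$\sup_n\|\beta^n\|_1<+\infty$, and \eqref{e:S} then becomes
$\|\beta^n\|_\infty\to 0$. Finally, if $\|\beta^n\|_1\leq\rho$
infinitely often, then \eqref{e:A} with $\eta=1/4$ and $t_0=\rho$ gives
$V(\beta^n)\geq\phi_*+3\rho/16$ infinitely often. This completes the
proof of \ref{t:iii}.
\end{proof}

The schedules used in practice are typically geometric, say
$\beta_k=ba^k$, with $b\in\left]0,1\right]$ and a kernel
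$a\in\left]0,1\right[$. In this case
\begin{equation}
\label{e:geo}
\|\beta\|_1=\frac{b}{1-a},\quad\omega_\rho(\beta)\leq(1-a)\rho,
\quad\text{and}\quad\chi(\beta)=1-a,
\end{equation}
and Theorem~\ref{t:main} specializes as follows.

\begin{corollary}
\label{c:geo}
Suppose that $\phi(x_\infty)>\phi_*$. Then $V(\beta)<\phi(x_\infty)$ for
every $a$ sufficiently close to $1$ in each of the following cases.
\begin{enumerate}
\item
$\beta_k=r(1-a)a^k$, where $r>0$ is fixed.
\item
\label{c:geoii}
$\beta_k=ba^k$, where $b\in\left]0,1\right]$ is fixed, and the instance
is stable. In this case $V(\beta)\to\phi_*$ as $a\uparrow 1$.
\end{enumerate}
\end{corollary}

\begin{remark}
\label{r:limits}
By Example~\ref{ex:C}, stability cannot be omitted in
Corollary~\ref{c:geo}\ref{c:geoii}. Our two other restrictions cannot be
omitted either, as can be seen with the sets of Example~\ref{ex:A}.
\begin{enumerate}
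\item
Take $x_0=0$ and $\phi(\xi)=\xi_2+\sqrt{1+\xi_1^2}/4$, so that
$x_\infty=0$ is the unique minimizer of $\phi$ over $C$. Then
\eqref{e:A0} holds with $\eta$ replaced by some
$\eta_k\in[0,\min\{1,t_k\}/4]$. Hence
$t_\infty\geq(\beta_0/3)\prod_{k\geq 1}(1-\beta_k/4)>0$, and
$\phi(y_\infty)>\phi(x_\infty)$ for every schedule.
\item
Subgradients cannot be replaced by arbitrary nonascending directions
in the sense of \cite{Herm12}. In Example~\ref{ex:A},
$-v_k=(1,-1)/\sqrt2$ is a direction of strict descent, and yet it gives
$t_\infty=t_0+\|\beta\|_1/\sqrt2>t_0$ for every schedule.
\end{enumerate}
\end{remark}

\section{Explicit thresholds under linear regularity}
\label{s:4}

When the basic algorithm satisfies \eqref{e:Q}, the conditions of
Section~\ref{s:3} can be made quantitative. By \eqref{e:kappa}, a
projection instance satisfies \eqref{e:Q} on every ball if its sets are
boundedly linearly regular, that is, if $d_C$ is majorized by a multiple
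of $g$ on every ball. This is the case, for instance, when $C$ has
nonempty interior \cite[Section~5]{Baus96}.

\begin{theorem}
\label{t:lin}
Suppose that a run stays in a closed set $U$ on which \eqref{e:E} and
\eqref{e:Q} hold, with $q\in\left[0,1\right[$, and that
\begin{equation}
\label{e:thr}
\chi(\beta)\leq\frac{1-q}{48p\mu^2}\quad\text{and}\quad
\|\beta\|_1\geq 24\mu^2d_{K_\lambda}(x_0).
\end{equation}
Then $\phi(y_\infty)\leq\lambda$ and $\|y_k-y_\infty\|\leq 2R_k$ for
every $k\in\NN$.
\end{theorem}
\begin{proof}
Set $\nu=1/(24\mu^2)$ and $\sigma=p\chi(\beta)\leq\nu(1-q)/2$. For every
$k\in\NN$, we have $\sum_{j=k}^{k+p-1}\beta_j\leq\sigma R_k$, and hence
$R_{k+p}\geq(1-\sigma)R_k$. By \eqref{e:thr}, $d_C(y_0)\leq e_0\leq\nu R_0$.
If $d_C(y_k)\leq\nu R_k$, then \eqref{e:basic} and \eqref{e:Q} give
\[
d_C(y_{k+p})\leq(q\nu+\sigma)R_k\leq\nu(1-\sigma)R_k\leq\nu R_{k+p}
\]
and, for $k\leq j<k+p$,
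\[
\delta_j\leq(\nu+\sigma)R_k\leq\tfrac32\nu R_k\leq 2\nu R_{k+p}
\leq 2\nu R_{j+1}.
\]
By induction, $3\mu\delta_j\leq R_{j+1}/(4\mu)$ for every $j\in\NN$.
Since $e_0\leq R_0/(4\mu)$, \eqref{e:desc} yields $e_k\leq R_k/(4\mu)$
for every $k\in\NN$. Thus $y_\infty\in K_\lambda$, and the last assertion
follows from \eqref{e:tail}.
\end{proof}

Our first application provides a priori conditions for the first
alternative of \cite[Theorem~4.1]{Cens15}. It covers linear programs,
for which superiorization was studied experimentally in \cite{Cens17},
as well as $\ell^1$ and anisotropic total variation targets under linear
constraints. Without constraints, exact convergence under geometric
steps is due to Shor and Goffin \cite{Goff77,Shor85}.

\begin{corollary}
\label{c:poly}
Let $(\beta^n)_{n\in\NN}$ be a sequence of schedules. The following are
equivalent.
\begin{enumerate}
\item
\label{c:polyi}
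For every polyhedral instance such that $\phi_*>-\infty$, we have
$V(\beta^n)=\phi_*$ for all sufficiently large $n$.
\item
\label{c:polyii}
$\chi(\beta^n)\to 0$ and $\|\beta^n\|_1\to+\infty$.
\end{enumerate}
In particular, on such an instance, if $b\in\left]0,1\right]$ is fixed
and $a$ is sufficiently close to $1$, every run with steps $ba^k$
converges linearly to a minimizer of $\phi$ over $C$.
\end{corollary}
\begin{proof}
A polyhedral function which is bounded below on a polyhedron attains its
infimum there. By Proposition~\ref{p:stable}\ref{p:stableiii},
Theorem~\ref{t:lin} applies with $U=\HH$ and $\lambda=\phi_*$. This
proves that \ref{c:polyii} implies \ref{c:polyi} and, in view of
\eqref{e:geo}, the last assertion. The converse follows from
\eqref{e:A}. If $\chi(\beta^n)>\delta>0$ infinitely often, take
$\eta=\min\{1/4,\delta/3\}$; if $\|\beta^n\|_1\leq\rho$ infinitely often,
take $t_0=\rho$. In both cases $t_\infty>0$ infinitely often.
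\end{proof}

For general convex targets we obtain the following error estimate.

\begin{corollary}
\label{c:rate}
Let $z\in C$ and suppose that a run with steps $\beta_k=ba^k$ stays in a
ball $U=B(z;D)$, where $D>0$, on which \eqref{e:Q} holds. Let $L>0$ be
such that $\partial\phi(U)\subset B(0;L)$, and set
$A=\max\{2p/(1-q),D/b\}$. Then
\begin{equation}
\label{e:rate}
\phi(y_\infty)\leq\phi(z)+10DL\sqrt{A(1-a)}.
\end{equation}
In particular, if $\phi(z)<\phi(x_\infty)$, then
$\phi(y_\infty)<\phi(x_\infty)$ as soon as
\begin{equation}
1-a<\frac{(\phi(x_\infty)-\phi(z))^2}{100AD^2L^2}.
\end{equation}
\end{corollary}
\begin{proof}
Set $\gamma=10DL\sqrt{A(1-a)}$. If $\gamma\geq DL$, \eqref{e:rate}
follows from the Lipschitz continuity of $\phi$ on $U$. Otherwise,
Lemma~\ref{l:slater} gives \eqref{e:E} with $\lambda=\phi(z)+\gamma$ and
$\mu=2DL/\gamma$. Since $25\mu^2A(1-a)=1$ and
$d_{K_\lambda}(x_0)\leq D$, \eqref{e:thr} follows from \eqref{e:geo}, and
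Theorem~\ref{t:lin} applies.
\end{proof}

Consider a coercive instance with boundedly linearly regular sets, and
fix $b$. By Proposition~\ref{p:stable}\ref{p:stableii}, we can take for
$z$ a minimizer and choose $D$, $L$, and $q$ independently of $a$. Thus
$V(\beta)=\phi_*+O(\sqrt{1-a})$. Our last example shows that the exponent
in \eqref{e:rate} is optimal. Its target is of the type used in the
complexity lower bounds of \cite{Nemi83}.

\begin{example}
Let $a\in\left[1/2,1\right[$, $\beta_k=a^k$, $N=\lceil 100/(1-a)\rceil$,
$\HH=\RR^N$, $C=B(0;1)$, $T_k=P_C$, $\phi(\xi)=\max_i\xi_i$, and
$x_0=(-1,0,\ldots,0)$. Then $\phi_*=-1/\sqrt N$, and
Corollary~\ref{c:rate} applies at the minimizer with $p=1$, $q=0$,
$L=1$, and $D=A=2$. Choose each $s_k$ among the canonical basis vectors.
The iterates are unit vectors with nonpositive coordinates, and their
$\ell^1$ norms $\sigma_k$ satisfy $\sigma_0=1$ and
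\[
\sigma_{k+1}\leq\frac{\sigma_k+\beta_k}{\sqrt{1+\beta_k^2}}.
\]
Since $1+t^2/3\leq\sqrt{1+t^2}$ on $[0,1]$, induction gives
$\sigma_k\leq 3/\beta_k$. Let $k$ be the last index such that
$\beta_k\geq\sqrt{1-a}$. Then $\beta_k\leq 2\sqrt{1-a}$, and the $\ell^1$
norm of $y_\infty$ is at most
$\sigma_k+R_k\leq 5/\sqrt{1-a}\leq\sqrt N/2$. Therefore
$\phi(y_\infty)\geq-1/(2\sqrt N)$ and
\[
\phi(y_\infty)-\phi_*\geq\frac{1}{2\sqrt N}\geq\frac{\sqrt{1-a}}{21}.
\]
\end{example}

\end{document}
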